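\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Grid}{Grid}
\DeclareMathOperator*{\colim}{colim}
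\newcommand{\FUN}{\textup{\textsc{Fun}}}
\newcommand{\CAT}{\textup{\textsc{Cat}}}
\newcommand{\SpanTwo}{\textup{\textsc{Span}}_2}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\XX}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}

\title{6-functor formalisms without compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct exceptional pushforwards without compactifications or any other factorization hypothesis. Our main theorem extends a functor on an $\infty$-category of spans, uniquely, along arbitrary composites of maps whose pullback functors have a left or a right adjoint. The adjoints must satisfy base change and exchange and have invertible Thom twists; the only geometric input is a condition on iterated diagonals. It follows that the Mann--Liu--Zheng construction of 6-functor formalisms works for all composites of \'etale and proper maps, and that the \'etale maps may be replaced by smooth ones. We also show that the universal property of span 2-categories due to Cnossen, Lenz and Linskens needs no factorizations once one of the two classes is truncated.
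\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Among Grothendieck's six operations, the exceptional pushforward $f_!$ is the one that has to be constructed. Pullbacks and tensor products usually come with the definition of the coefficient categories, and the other three operations are right adjoints. Following \cite{LZ,GR,Mann,Scholze}, one records $f^*$, $f_!$, $\otimes$ and all their coherences as a \emph{3-functor formalism}: a lax symmetric monoidal functor $D\colon\Span(C,E)\to\Cat$ on the $\infty$-category of spans in $C$ whose forward leg lies in a class $E$.

The standard construction goes back to Deligne \cite{SGA4}. One chooses classes $I$ and $P$ such that $i^*$ has a left adjoint $i_\sharp$ for $i\in I$ and $p^*$ has a right adjoint $p_*$ for $p\in P$. One then factors each map in $E$ as $e=pi$ and puts $e_!=p_*i_\sharp$. Liu--Zheng \cite{LZ} and Mann \cite{Mann} showed that this produces a 3-functor formalism, and Dauser--Kuijper \cite{DK} proved a uniqueness theorem for it when all maps in $E$ are truncated. Cnossen, Lenz and Linskens \cite{CLL} traced the construction back to a universal property of Haugseng's $(\infty,2)$-category $\SpanTwo(C,E)_{P,I}$ of iterated spans \cite{HaugsengSpans}. All of these results rest on the contractibility of the category of factorizations of $e$. The alternative construction of Voevodsky and Ayoub \cite{Ayoub}, formulated for triangulated categories, also uses factorizations, into a closed immersion and a smooth map.

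The existence of factorizations is a condition on the geometry rather than on the coefficients. It can be a hard theorem, such as Nagata's, and it can fail. For instance, $\{1/n\mid n\ge2\}$ is a closed analytic subspace of the punctured unit disc, so its map to the disc is a proper map followed by an open immersion. This map has no compactification, because the isolated points of a complex analytic space cannot accumulate.

For presentable coefficients satisfying descent, local factorizations are enough \cite{HM}, and Magen's abstract form of Voevodsky's criterion \cite{Magen} takes this route. The recent theorems of Carmeli--Kapon--Nissan \cite{CKN} and Fisher \cite{Fisher} do not assume factorizations, but they take the pushforward along all of $E$ as given. The closest precedent for what we do is a theorem of Nayak \cite{Nayak} on pseudofunctors with values in ordinary categories. He used it to define $f^!$ for composites of \'etale and pseudoproper maps of formal schemes.

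\subsection*{Main result}
We show that factorizations are not needed. By a \emph{class} we mean a wide subcategory of $C$ closed under base change. We call a class \emph{geometric} if it is also left cancellable, or equivalently closed under diagonals.

Suppose that pushforwards $e_!$ are already defined on a geometric class $E_0$, possibly consisting only of the equivalences. Let $S$ and $Q$ be two further classes, which need not be left cancellable. We call a functor on spans \emph{$(S,Q)$-compatible} if there are adjoints $s_\sharp\dashv s^*$ for $s\in S$ and $q^*\dashv q_*$ for $q\in Q$ which commute with pullbacks, with each other, and with the functors $e_!$ (Definition~\ref{def:compatible}). We call it \emph{Thom stable over $E_0$} if $s_\sharp\sigma_!$ and $q_*\sigma_!$ are equivalences whenever $\sigma\in E_0$ is a section of $s$ or of $q$, respectively.

In place of factorizations we assume that $S$ and $Q$ have \emph{finite depth} over $E_0$ (Definition~\ref{def:depth}). This holds for every class whose diagonals lie in $E_0$, and for every geometric class of truncated maps.

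\begin{thmx}\label{thm:A}
Let $E_0$ be a geometric class in an $\infty$-category $C$, and let $S$ and $Q$ be classes of finite depth over $E_0$. Let $E$ consist of all finite composites of maps in $E_0$, $S$ and $Q$. Then for every $(\infty,2)$-category $\DD$, restriction is an equivalence of $(\infty,2)$-categories
\[
\FUN^{\mathrm{st}}_{S,Q}\big(\Span(C,E),\DD\big)\xrightarrow{\ \sim\ }\FUN^{\mathrm{st}}_{S,Q}\big(\Span(C,E_0),\DD\big).
\]
Both sides are the locally full sub-2-categories whose objects are the $(S,Q)$-compatible functors that are Thom stable over $E_0$, and whose morphisms are the transformations commuting with all $s_\sharp$ and $q_*$.
\end{thmx}

The maps in $E$ are words of arbitrary length in the three classes, and we never shorten them. No descent or presentability is assumed.

\subsection*{Construction of 6-functor formalisms}
Theorem~\ref{thm:A} has a lax symmetric monoidal version (Theorem~\ref{thm:monoidal}). Taking $E_0$ to be a class of proper maps, it gives the following construction principle.

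\begin{thmx}\label{thm:B}
Let $C$ have finite products, let $P$ be a geometric class, and let $S$ be a class of finite depth over $P$. Let $E$ consist of all finite composites of maps in $S$ and $P$. Suppose that $D_0\colon C^\op\to\CAlg(\Cat)$ has the following properties.
\begin{enumerate}
\item For $s\in S$, the functor $s^*$ has a left adjoint $s_\sharp$ satisfying base change and the projection formula.
\item For $p\in P$, the functor $p^*$ has a right adjoint $p_*$ satisfying base change and the projection formula.
\item For every pullback square of $s\in S$ and $p\in P$, the double Beck--Chevalley map $s_\sharp p'_*\to p_*s'_\sharp$ is an equivalence.
\item If $z\in P$ is a section of $s\in S$, then $s_\sharp z_*1$ is $\otimes$-invertible.
\end{enumerate}
Then the standard 3-functor formalism on $(C,P)$, with $p_!=p_*$, has a unique extension to a 3-functor formalism on $(C,E)$ in which every $e_!$ commutes with every $s_\sharp$. In this extension every $e_!$ also commutes with every $p_*$. For $s\in S$ we have $s_!\simeq s_\sharp(\omega_s^{-1}\otimes-)$, where $\omega_s=\pr_{1\sharp}(\Delta_s)_!1$.

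If $S$ is geometric and truncated, then finite depth and \textup{(4)} are automatic and $s_!\simeq s_\sharp$. If $P$ is truncated, then the extension is the unique 3-functor formalism extending $D_0$ in which all $e_!$ commute with all $s_\sharp$ and $p_*$.
\end{thmx}

Here `unique' means that the space of choices is contractible. With $S$ a class of \'etale maps, this is the Mann--Liu--Zheng theorem with its factorization hypothesis removed. The class $P$ need not be truncated, so derived geometry is included. With $S$ the smooth maps and $P$ the closed immersions, conditions (2) and (3) follow from localization (Corollary~\ref{cor:localization}). In that case the construction does not use a proper base change theorem either.

\subsection*{Span 2-categories}
The universal property behind the usual construction also holds without factorizations.

\begin{thmx}\label{thm:C}
Let $C$ have finite products, let $I$ and $P$ be geometric classes, and assume that $I$ or $P$ consists of truncated maps. Let $E$ consist of all finite composites of maps in $I$ and $P$. Then for every $(\infty,2)$-category $\DD$, restriction is an equivalence
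\[
\FUN\big(\SpanTwo(C,E)_{P,I},\DD\big)\xrightarrow{\ \sim\ }\FUN_{(I,P)\text{-}\mathrm{badj}}(C^\op,\DD)
\]
onto the 2-category of $(I,P)$-biadjointable functors and transformations. Moreover, lax symmetric monoidal 2-functors $\SpanTwo(C,E)_{P,I}\to\CAT$ correspond to functors $D_0$ satisfying conditions \textup{(1)--(3)} of Theorem~\ref{thm:B} for $S=I$.
\end{thmx}

The theorem of \cite{CLL} assumes $E=P\circ I$, but it does not need finite products and asks only that $I\cap P$ be truncated. So neither result formally contains the other. Our hypothesis holds whenever $I$ consists of open immersions or of \'etale maps of (derived) schemes.

On the way we describe $\SpanTwo(C,E)_{P,I}$ as a colimit, for arbitrary geometric classes $I,P\subset E$ (Theorem~\ref{thm:colimit}). It follows that a 2-categorical enhancement of a 3-functor formalism is just a pair of enhancements, one over $I$ and one over $P$, with no compatibility between them. When both classes are truncated, such enhancements are classified in \cite{CKN}.

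\subsection*{Strategy and outline}
Instead of a single formalism, we consider the category $\cM(Y)$ of all compatible formalisms on the slice $C_{/Y}$. For $f\colon X\to Y$, restriction $\cM(Y)\to\cM(X)$ has the right adjoint $N\mapsto N(X\times_Y-)$. For the generators of $E$ we show that this functor is also \emph{left} adjoint to restriction. The unit is pushforward along the diagonal of $f$, and the counit will be $f_!$. The unit is specified in advance, so this ambidexterity is a property of $f$, and it is closed under composition. This is what replaces factorizations. A relative form of Harpaz's theorem \cite{Harpaz,CLLsemi} then assembles the counits into a functor on spans.

The idea that exceptional pushforwards reflect ambidexterity \cite{HL} one categorical level higher is not ours. We know it from the work of Stefanich and Scholze \cite{Stefanich,Gestalten}, and Ben-Moshe \cite{BenMoshe} proved a related ambidexterity theorem for cocomplete categories.

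Section~\ref{sec:compatible} sets up compatible functors and their Thom twists. Section~\ref{sec:ambi} proves Theorem~\ref{thm:A}. We deduce Theorem~\ref{thm:B} in Section~\ref{sec:6ff} and Theorem~\ref{thm:C} in Section~\ref{sec:span2}.

\subsection*{Conventions}
From now on `category' means $(\infty,1)$-category and `2-category' means $(\infty,2)$-category. We enlarge the universe when necessary. We write $\iota$ for the class of equivalences and $\langle\,\cdots\rangle$ for closure under composition. A class is \emph{truncated} if each of its maps is $n$-truncated for some $n$ depending on the map. A prime on a map denotes a base change of it. For an adequate triple \cite{HHLN}, $\Span(\cK;B,A)$ is the category of spans with backward legs in $B$ and forward legs in $A$. For a functor on $\Span(C,E)$, we write $f^*$ and $e_!$ for the images of backward and forward maps. A \emph{$C$-category} is a functor $C^\op\to\Cat$, and a \emph{$C$-functor} is a natural transformation between such.

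\section{Compatible functors on span categories}\label{sec:compatible}

In this section we introduce the hypotheses of Theorem~\ref{thm:A} and record their first consequences.

\subsection{Classes of finite depth}
We will often use the following observation. Every section of $f\colon X\to Y$, and more generally the graph $W\to X\times_YW$ of any map $W\to X$, is a base change of the diagonal $\Delta_f$.

\begin{definition}\label{def:depth}
Let $E_0$ be a geometric class and $S$ a class. Put $S_0=\iota$. Let $S_{n+1}$ be the collection of those $s\in S$ whose diagonal can be written as $\Delta_s\simeq tz$ with $z\in E_0$ and $t\in S_n$. We say that $S$ has \emph{finite depth over $E_0$} if $S=\bigcup_nS_n$.
\end{definition}

The collections $S_n$ are increasing and closed under base change.

\begin{example}\label{ex:depth}
If all diagonals of maps in $S$ lie in $E_0$, then $S=S_1$. If $S$ is geometric, then its $n$-truncated maps lie in $S_{n+2}$, for any $E_0$. For qcqs schemes, take the finitely presented smooth maps as $S$ and the finitely presented closed immersions as $E_0$. Then $S=S_2$, since a diagonal is a closed immersion followed by an open immersion.
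\end{example}

\begin{lemma}\label{lem:diagonals}
Let $E_0$ be a geometric class, and let $T$ be a collection of maps closed under base change whose diagonals lie in $E_0$. Then $\langle E_0,T\rangle$ is a geometric class, and all its diagonals lie in $E_0$.
\end{lemma}
\begin{proof}
The diagonal of $gf$ is $\Delta_f$ followed by a base change of $\Delta_g$.
\end{proof}

Given classes $S$ and $Q$, put $E_n=\langle E_0,S_n,Q_n\rangle$. By induction, each $E_n$ is geometric and the diagonals of $E_{n+1}$ lie in $E_n$.

\subsection{Exchange and Thom twists}
Let $S$ and $Q$ be classes and $\DD$ a 2-category. As in \cite[Definition~2.4]{CLL}, a functor $C^\op\to\DD$ is \emph{$(S,Q)$-biadjointable} if the following holds. There are adjoints $s_\sharp\dashv s^*$ for $s\in S$ and $q^*\dashv q_*$ for $q\in Q$, they satisfy the Beck--Chevalley condition for all base changes, and all double Beck--Chevalley maps $s_\sharp q'_*\to q_*s'_\sharp$ are invertible. The last map is a mate of either of the two Beck--Chevalley equivalences of the square \cite[Remark~2.2]{CLL}. A natural transformation is \emph{biadjointable}, or \emph{commutes with $s_\sharp$ and $q_*$}, if the corresponding mates of its naturality squares are invertible.

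\begin{remark}\label{rmk:adjoints}
We recall a standard fact \cite[\S4]{HaugsengLax}, \cite[Corollary~5.2.10]{AGH}. A morphism in $\FUN(\EE,\DD)$ has a left adjoint if and only if all its components have left adjoints and the mates of all its naturality squares are invertible. The adjoint is then formed componentwise, with these mates as its naturality squares. The same holds for right adjoints.
\end{remark}

\begin{definition}\label{def:compatible}
A functor $F\colon\Span(C,E)\to\DD$ is \emph{$(S,Q)$-compatible} if its restriction to $C^\op$ is $(S,Q)$-biadjointable and the following holds. For every pullback square of $e\in E$ along $s\in S$ or along $q\in Q$, the \emph{exchange map}
\[
s_\sharp e'_!\longrightarrow e_!s'_\sharp,\qquad\text{respectively}\qquad e_!q'_*\longrightarrow q_*e'_!,
\]
defined as the mate of the base change equivalence of $F$, is invertible.

If $\sigma\in E$ is a section of $s\in S$ or of $q\in Q$, we call $s_\sharp\sigma_!$, respectively $q_*\sigma_!$, a \emph{Thom twist} of that map. For $E_0\subset E$, we say that $F$ is \emph{Thom stable over $E_0$} if all Thom twists with $\sigma\in E_0$ are equivalences.
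\end{definition}

The exchange condition says exactly that for each $e\colon X\to Y$ in $E$, the transformation $e_!\colon F(X\times_Y-)\to F(-)$ of functors on $(C_{/Y})^\op$ is biadjointable. Reversing the 2-morphisms of $\DD$ interchanges the roles of $S$ and $Q$, so we state the next lemma only for $S$. Its first part is Verdier's diagonal trick; compare \cite[\S1]{Fisher}.

\begin{lemma}\label{lem:thom}
Let $E$ be geometric, and let $F\colon\Span(C,E)\to\DD$ be $(S,Q)$-compatible.
\begin{enumerate}
\item For $s\in S\cap E$ we have $s_\sharp\simeq s_!\tau_s$, where $\tau_s=\pr_{1\sharp}(\Delta_s)_!$.
\item If $S$ is geometric and truncated, then $s_!\simeq s_\sharp$ for all $s\in S\cap E$, and all Thom twists of maps in $S$ are equivalences.
\item If $E_n\subset E$ and $F$ is Thom stable over $E_0$, then all Thom twists of maps in $S_{n+1}$ are equivalences.
\end{enumerate}
\end{lemma}
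\begin{proof}
(1) Exchange for the pullback of $s$ along itself gives $s_\sharp\pr_{2!}\simeq s_!\pr_{1\sharp}$. Precompose with $(\Delta_s)_!$.

(2) We induct on the truncation level of $s$; the claim is clear for equivalences. By induction $\tau_s\simeq\pr_{1\sharp}(\Delta_s)_\sharp\simeq\id$, so $s_!\simeq s_\sharp$ by (1). Any section $\sigma\in E$ of a map $s\in S$ lies in $S\cap E$, so $s_\sharp\sigma_!\simeq s_\sharp\sigma_\sharp\simeq\id$.

(3) We prove the claim for $S_m$ by induction on $m\le n+1$, the case $m=0$ being clear. Let $\sigma$ be a section of $s\in S_{m+1}$, where $m\le n$. Since $\sigma$ is a base change of $\Delta_s$, we can write $\sigma\simeq tz$ with $z\in E_0$ and $t\in S_m$. Now $\tau_t$ is a Thom twist of a map in $S_m$. By exchange, $\tau_tz_!\simeq z_!\tau'$, where $\tau'$ is the Thom twist of the base change of $(\pr_1,\Delta_t)$ along $z$. Both $\tau_t$ and $\tau'$ are equivalences by induction. Using (1) we find
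\[
s_\sharp\sigma_!\simeq s_\sharp t_\sharp\tau_t^{-1}z_!\simeq(st)_\sharp z_!\,\tau'^{-1}.
\]
This is an equivalence, because $z\in E_0$ is a section of $st\in S$.
\end{proof}

Our basic examples come from the theorem of Macpherson and Stefanich \cite{Macpherson,Stefanich}, which is the case $I=\iota$ of \cite[Theorem~4.20]{CLL}. It says that for a geometric class $P$, every $(\iota,P)$-biadjointable functor $F\colon C^\op\to\DD$ extends uniquely to a 2-functor on $\SpanTwo(C,P)_{P,\iota}$. We write $F^P$ for the restriction of this extension to $\Span(C,P)$. It satisfies $p_!=p_*$, and its base change equivalences are the Beck--Chevalley maps of $F$ \cite[proof of Proposition~4.14]{CLL}.

\begin{lemma}\label{lem:unfurl}
If $F$ is $(S,P)$-biadjointable, then $F^P$ is $(S,P)$-compatible. Conversely, if $F^P$ is $(S,\iota)$-compatible, then $F$ is $(S,P)$-biadjointable.
\end{lemma}
\begin{proof}
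The exchange map of $p_!$ and $s_\sharp$ is the double Beck--Chevalley map. For $q\in P$, the exchange map of $p_!$ and $q_*$ arises from a commutative square of pullback functors by passing to right adjoints on all four sides. It is therefore always invertible.
\end{proof}

\section{Ambidexterity and the extension theorem}\label{sec:ambi}

In this section we prove Theorem~\ref{thm:A}. Nearly all the work goes into a single step of the filtration by the classes $E_n$.

\begin{convention}\label{conv:step}
Until the end of the proof of Theorem~\ref{thm:step}, we fix geometric classes $E_0\subset E$ such that the diagonal of every map in $E$ lies in $E_0$.
\end{convention}

\subsection{A localization of span categories}
We first describe $\Span(C,E)$ and $\Span(C,E_0)$ in terms of $C$-categories.

\begin{construction}\label{con:T}
Let $E_{/Y}\subset C_{/Y}$ and $\Ar_E(C)\subset\Ar(C)$ be the full subcategories spanned by the maps in $E$. For $B,A\in\{E_0,E\}$ we have a $C$-category
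\[
\cS_{B,A}\colon Y\longmapsto\Span(E_{/Y};B,A),
\]
and $(\cS_{B,A})^\op\simeq\cS_{A,B}$. Let $\Ar^B\subset\Ar_E(C)$ be the wide subcategory of those squares $(Z'\to Y')\to(Z\to Y)$ for which $Z'\to Y'\times_YZ$ lies in $B$. Let $\cT_{B,A}$ be the category of spans in $\Ar_E(C)$ whose backward leg lies in $\Ar^B$, and whose forward leg is an equivalence on targets and lies in $A$ on sources. By \cite[Theorem~3.9]{HHLN}, see also \cite[Remark~3.25]{CLL}, the target functor $\cT_{B,A}\to C^\op$ is a cocartesian fibration with fibres $\cS_{B,A}(Y)$. Its cocartesian edges are the pullback squares, read backwards.

For a $C$-category $\cK$, the cartesian unstraightening is the coend of $\cK(Y)\times C_{/Y}$, and the cocartesian unstraightening is the coend of $\cK(Y)\times(C_{/Y})^\op$ \cite[\S7]{GHN}. In particular the functors
\[
\kappa\colon E_{/Y}\times C_{/Y}\to\Ar_E(C),\qquad(Z,W)\mapsto(Z\times_YW\to W)
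\]
form a cowedge. They are maps of adequate triples, so they induce a cowedge $\cS_{B,A}(Y)\times(C_{/Y})^\op\to\cT_{B,A}$. The resulting functor from the cocartesian unstraightening of $\cS_{B,A}$ to $\cT_{B,A}$ preserves cocartesian edges and is an equivalence on fibres. We use it to identify the two.

For a category $\cD$, let $\cD_C$ be the $C$-category $Y\mapsto\Fun((C_{/Y})^\op,\cD)$. The coend formula gives
\begin{equation}\label{eq:cofree}
\Fun_C(\cS_{B,A},\cD_C)\simeq\Fun(\cT_{B,A},\cD).
\end{equation}
\end{construction}

For $z\colon Z\to Y$ in $E$, let $w_z$ be the square $(Z=Z)\to(Z\to Y)$, read as a backward morphism of $\cT_{B,A}$. It lies in $\Ar^B$ because $\Delta_z\in E_0$. The next lemma is in the spirit of the separation of variables theorem of \cite{CHLL}; we give a direct proof.

\begin{lemma}\label{lem:localization}
The source functor $\pi\colon\cT_{B,A}\to\Span(C,A)$ is a localization at the morphisms $w_z$.
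\end{lemma}
\begin{proof}
The functor $\pi$ is essentially surjective and inverts the $w_z$. It therefore suffices to show the following: if $\Phi$ is a functor from $\cT_{B,A}$ to a complete category which inverts the $w_z$, then the counit $\pi^*\pi_*\Phi\to\Phi$ of the right Kan extension is invertible. Both sides invert the $w_z$, so we may check this at the objects $(X=X)$.

The value $(\pi_*\Phi)(X)$ is the limit of $\Phi$ over the comma category $\cJ$. Its objects consist of an object $t=(Z\to Y)$ and a span $X\leftarrow V\to Z$ with $V\to Z$ in $A$. Let $\cJ^b\subset\cJ$ be the full subcategory on which $V\to Z$ is an equivalence. Forward morphisms into $t$ are the same as maps into $Z$ lying in $A$. Hence a morphism from an object $(t_0,\,X\leftarrow Z_0)$ of $\cJ^b$ to $(t,\,X\leftarrow V\to Z)$ is the same as a morphism $(V\to Y)\to t_0$ in $\Ar^B$ whose source component is a map over $X$. This shows that
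\[
\cJ^b\simeq(\Ar^B\times_CC_{/X})^\op,
\]
and that the inclusion $\cJ^b\subset\cJ$ has a right adjoint, sending $(t,\,X\leftarrow V\to Z)$ to $(V\to Y,\,X\leftarrow V)$. The limit may therefore be computed on $\cJ^b$.

Every square $(V=V)\to(Z\to Y)$ lies in $\Ar^B$, since $V\to V\times_YZ$ is a graph. So the source functor $\Ar^B\to C$ has the fully faithful left adjoint $V\mapsto(V=V)$, whose counits are the squares $w_z$. Consequently $\cJ^b\to(C_{/X})^\op$ is a localization at these squares, and $\Phi|_{\cJ^b}$ descends to $(C_{/X})^\op$. Restriction along a localization does not change limits. Hence the limit is the value $\Phi(X=X)$ at the initial object, as required.
\end{proof}

\subsection{Extending ambidextrous $C$-functors}
Let $\cM$ be any $C$-category, and let $A\in\{E_0,E\}$.

\begin{definition}
A $C$-functor $G\colon\cS_{E,A}\to\cM$ is \emph{ambidextrous} if the following holds for every $z\colon Z\to Y$ in $E$. The forward morphism $\Delta_z$ of $\cS_{E,A}(Z)$ induces a map $G_Z(Z)\to G_Z(Z\times_YZ)\simeq z^*G_Y(Z)$, and we require that for all $n\in\cM(Y)$ the resulting map
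\begin{equation}\label{eq:ambi}
\Hom_{\cM(Y)}(G_Y(Z),n)\longrightarrow\Hom_{\cM(Z)}(G_Z(Z),z^*n)
\end{equation}
be an equivalence.
\end{definition}

The following is a relative version of the inductive step in \cite{Harpaz,CLLsemi}. It has no truncation hypothesis.

\begin{proposition}\label{prop:harpaz}
Restriction is an equivalence from the space of ambidextrous $C$-functors $\cS_{E,E}\to\cM$ to the space of ambidextrous $C$-functors $\cS_{E,E_0}\to\cM$.
\end{proposition}
\begin{proof}
Let $\PSh_C(\cS_{E,A})$ be the $C$-category of $C$-functors $(\cS_{E,A})^\op\simeq\cS_{A,E}\to\Spc_C$. By \eqref{eq:cofree}, its value at $Y$ is $\Fun(\cT_{A,E}^Y,\Spc)$, where $\cT^Y_{A,E}$ denotes the category $\cT_{A,E}$ formed for $C_{/Y}$. Let $\PSh^w_C(\cS_{E,A})$ be the full $C$-subcategory of the functors inverting all $w_z$. By Lemma~\ref{lem:localization} for $C_{/Y}$, its value at $Y$ is $\Fun(\Span(C_{/Y},E),\Spc)$, for both choices of $A$ and compatibly with restriction. Hence restriction is an equivalence of $C$-categories
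\begin{equation}\label{eq:psh}
\PSh_C^w(\cS_{E,E})\xrightarrow{\ \sim\ }\PSh^w_C(\cS_{E,E_0}).
\end{equation}

By the parametrized Yoneda lemma \cite[\S4.7]{Martini}, sending $G$ to $n\mapsto\Hom(G(-),n)$ defines a fully faithful functor
\[
\Fun_C(\cS_{E,A},\cM)^\op\longrightarrow\Fun_C\big(\cM,\PSh_C(\cS_{E,A})\big).
\]
Its image consists of those $C$-functors that become corepresentable when evaluated at any object of $\cS_{E,A}$.

The morphism $w_z$ is a cocartesian edge over $z$ followed by the fibrewise morphism $\Delta_z$. So $\Hom(G(-),n)$ sends it to the map \eqref{eq:ambi}. Thus $G$ is ambidextrous if and only if the associated $C$-functor lands in $\PSh_C^w(\cS_{E,A})$. The claim now follows from \eqref{eq:psh}, because corepresentability is a condition on objects and $\cS_{E,E_0}\to\cS_{E,E}$ is essentially surjective.
\end{proof}

\subsection{Ambidexterity of compatible functors}
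We now fix a 2-category $\DD$ with underlying category $\cD$, and classes $S$ and $Q$. We also fix collections $S'\subset S$ and $Q'\subset Q$ that are closed under base change and satisfy
\begin{equation}\label{eq:generate}
E=\langle E_0,S',Q'\rangle.
\end{equation}
Every section of a map in $S'$ or $Q'$ lies in $E_0$. We call a functor on $\Span(C,E_0)$ or on $\Span(C,E)$ \emph{admissible} if it is $(S,Q)$-compatible and all Thom twists of maps in $S'$ and $Q'$ are equivalences. The same definition applies to the slices of $C$.

\begin{construction}\label{con:M}
Let $\cN(Y)=\Fun(\Span(C_{/Y},E_0),\cD)$. Let $\cM(Y)\subset\cN(Y)$ be the subcategory of admissible functors and $(S,Q)$-biadjointable transformations.

For $f\colon X\to Y$, precomposition with the forgetful functor $L\colon C_{/X}\to C_{/Y}$ defines $\Res_f\colon\cN(Y)\to\cN(X)$. This makes $\cN$ a $C$-category. If $f\in E$, then $L$ has the right adjoint $R=X\times_Y-$, and precomposition with $R$ defines $\Pi_f\colon\cN(X)\to\cN(Y)$. Both $L$ and $R$ preserve pullbacks and all our classes, so $\Res_f$ and $\Pi_f$ preserve $\cM$.

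Let $\alpha\colon u\to v$ be a natural transformation between two such functors of slices, and suppose that its naturality squares are pullbacks. Viewing $\alpha$ as a map of adequate triples out of a product with $[1]$, we obtain a transformation $\alpha^*\colon Nv\to Nu$, natural in $N$. If the components of $\alpha$ lie in $E_0$, we similarly obtain $\alpha_!\colon Nu\to Nv$. These constructions respect composition and whiskering. For admissible $N$, the transformation $\alpha^*$ lies in $\cM$ by the Beck--Chevalley conditions, and $\alpha_!$ lies in $\cM$ by exchange.

The naturality squares of the unit $\eta\colon\id\to RL$ and of the counit $\varepsilon\colon LR\to\id$ are pullbacks. The components $W\to X\times_YW$ of $\eta$ are graphs, so they lie in $E_0$. We obtain a natural transformation of endofunctors of $\cM(X)$,
\[
u_f\coloneqq\eta_!\colon\id\longrightarrow\Res_f\Pi_f.
\]
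\end{construction}

\begin{proposition}\label{prop:ambi}
For every $f\colon X\to Y$ in $E$, the transformation $u_f$ exhibits $\Pi_f\colon\cM(X)\to\cM(Y)$ as left adjoint to $\Res_f$.
\end{proposition}
\begin{proof}
The unit $\eta$ for a composite $gf$ is the composite of the units for $f$ and $g$. Hence $u_{gf}\simeq(\Res_fu_g\Pi_f)\circ u_f$. Since adjunctions compose, the claim for $f$ and $g$ implies the claim for $gf$. By \eqref{eq:generate} and duality, it remains to treat $f\in E_0$ and $f\in S'$.

In both cases we construct a natural transformation $c\colon\Pi_f\Res_f\to\id$ of endofunctors of $\cM(Y)$ such that the two composites
\begin{equation}\label{eq:triangle}
(\Res_fc)\circ(u_f\Res_f)\qquad\text{and}\qquad(c\,\Pi_f)\circ(\Pi_fu_f)
\end{equation}
are equivalences. This suffices. Indeed, $u_f$ and $c$ induce maps in both directions between $\Hom(\Pi_fN,N')$ and $\Hom(N,\Res_fN')$, and the two composites of these maps are given by composing with the transformations \eqref{eq:triangle}.

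If $f\in E_0$, then the components of $\varepsilon$ lie in $E_0$, and we take $c=\varepsilon_!$. The composites \eqref{eq:triangle} are identities by the triangle identities for $L\dashv R$.

Now let $f\in S'$ and $N'\in\cM(Y)$. The transformation $\varepsilon^*\colon N'\to\Pi_f\Res_fN'$ has components $\pr^*\colon N'(W)\to N'(X\times_YW)$, and these have left adjoints $\pr_\sharp$. The mates of its naturality squares are Beck--Chevalley maps at backward morphisms and exchange maps at forward morphisms. So they are invertible. The mates of its naturality squares in the variable $N'$ are invertible too, since morphisms of $\cM(Y)$ commute with $\pr_\sharp$. By Remark~\ref{rmk:adjoints}, $\varepsilon^*$ has a left adjoint $c\colon\Pi_f\Res_fN'\to N'$, natural in $N'\in\cM(Y)$, with components $\pr_\sharp$.

We check that $c$ is a morphism of $\cM(Y)$. Its naturality square at a backward map $g$ is the Beck--Chevalley equivalence $\pr_\sharp g'^*\simeq g^*\pr_\sharp$. For $g\in S$, the mate of this square arises from a commutative square by passing to left adjoints on all four sides, so it is invertible. For $g\in Q$, the mate is a double Beck--Chevalley map, so it is invertible as well.

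Finally we compute \eqref{eq:triangle}. At $N'\in\cM(Y)$ and $W\in C_{/X}$, the first composite is
\[
N'(LW)\xrightarrow{(L\eta)_!}N'(LRLW)\xrightarrow{(\varepsilon L)_\sharp}N'(LW).
\]
At $N\in\cM(X)$ and $W\in C_{/Y}$, the second composite is
\[
N(RW)\xrightarrow{(\eta R)_!}N(RLRW)\xrightarrow{(R\varepsilon)_\sharp}N(RW).
\]
The maps $\varepsilon L$ and $R\varepsilon$ are base changes of $f$, and $L\eta$ and $\eta R$ are sections of them. Both composites are therefore Thom twists of maps in $S'$, and hence equivalences.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
We first combine the last two propositions into one extension step.

\begin{theorem}\label{thm:step}
Assume Convention~\ref{conv:step} and \eqref{eq:generate}. Then restriction is an equivalence from the space of admissible functors $\Span(C,E)\to\DD$ to the space of admissible functors $\Span(C,E_0)\to\DD$.
\end{theorem}
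\begin{proof}
For $A\in\{E_0,E\}$, let $\mathfrak X(A)$ be the space of admissible functors on $\Span(C,A)$. We will exhibit $\mathfrak X(E)\to\mathfrak X(E_0)$ as a retract of an equivalence.

\emph{Step 1.} Restriction to backward maps is a $C$-functor $\cM\to\cD_C$. By \eqref{eq:cofree}, every $C$-functor $G\colon\cS_{E,A}\to\cM$ thus gives a functor $\overline G\colon\cT_{E,A}\to\cD$. If $\overline G$ inverts the $w_z$, then Lemma~\ref{lem:localization} gives $\overline G\simeq\ev(G)\circ\pi$ for a unique functor $\ev(G)$ on $\Span(C,A)$. Let $\mathfrak Y(A)$ be the space of ambidextrous $G$ such that $\overline G$ inverts the $w_z$ and $\ev(G)$ is admissible. We obtain maps $\ev\colon\mathfrak Y(A)\to\mathfrak X(A)$ compatible with restriction.

\emph{Step 2.} We claim that $\mathfrak Y(E)\to\mathfrak Y(E_0)$ is an equivalence. By Proposition~\ref{prop:harpaz}, it suffices to show that the ambidextrous extension $G$ of any $G_0\in\mathfrak Y(E_0)$ lies in $\mathfrak Y(E)$. The $w_z$ belong to $\cT_{E,E_0}$, so $\overline G$ inverts them, and $F=\ev(G)$ extends $\ev(G_0)$. Hence $F|_{C^\op}$ is biadjointable and the required Thom twists are equivalences.

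It remains to check exchange for a map $e\colon X\to Y$ in $E$. The functor $G_Y$ sends the forward morphism $e$ of $\cS_{E,E}(Y)$ to a morphism of $\cM(Y)$. By Construction~\ref{con:T}, the restriction of this morphism to $(C_{/Y})^\op$ is $e_!\colon F(X\times_Y-)\to F(-)$. So this transformation is biadjointable, which is the exchange condition.

\emph{Step 3.} Compose the cowedge $\kappa$ with the source functor and apply $\Span$. Since $E_0\subset A$, we obtain a cowedge
\[
\Span(E_{/Y};E,A)\times\Span(C_{/Y},E_0)\to\Span(C,A),\qquad(Z,W)\mapsto Z\times_YW.
\]
Composing it with $F\in\mathfrak X(A)$ gives a $C$-functor $\delta F\colon\cS_{E,A}\to\cN$. On the object $z\colon Z\to Y$ its value is
\[
(\delta F)_Y(Z)=F(Z\times_Y-)=\Pi_z(F|_Z),
\]
where $F|_Z\in\cM(Z)$ is the restriction of $F$ to $\Span(C_{/Z},E_0)$. So $\delta F$ sends objects into $\cM$. It sends backward morphisms into $\cM$ by the Beck--Chevalley conditions, and forward morphisms by exchange. Thus $\delta F$ factors through $\cM$.

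The map $(\delta F)_Z(Z)\to z^*(\delta F)_Y(Z)$ induced by $\Delta_z$ is pushforward along the graphs $W\to Z\times_YW$. In other words, it is the component of $u_z$ at $F|_Z$. By Proposition~\ref{prop:ambi}, $\delta F$ is ambidextrous. Finally, $\overline{\delta F}\simeq F\circ\pi$ by construction, naturally in $F$ and $A$.

We have therefore constructed a commutative diagram
\[
\begin{tikzcd}
\mathfrak X(E)\arrow[r,"\delta"]\arrow[d]&\mathfrak Y(E)\arrow[r,"\ev"]\arrow[d,"\sim"]&\mathfrak X(E)\arrow[d]\\
\mathfrak X(E_0)\arrow[r,"\delta"]&\mathfrak Y(E_0)\arrow[r,"\ev"]&\mathfrak X(E_0)
\end{tikzcd}
\]
whose horizontal composites are compatibly the identities. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We first prove the equivalence on spaces of objects. Let $\mathfrak X_n$ be the space of $(S,Q)$-compatible functors $\Span(C,E_n)\to\DD$ that are Thom stable over $E_0$. By Lemma~\ref{lem:diagonals}, Theorem~\ref{thm:step} applies to $E_n\subset E_{n+1}$, with $S'=S_{n+1}$ and $Q'=Q_{n+1}$. By Lemma~\ref{lem:thom}(3) and its dual, all functors in $\mathfrak X_n$ and $\mathfrak X_{n+1}$ are admissible for these choices. Thom stability over $E_0$ depends only on the restriction to $\Span(C,E_0)$. Hence $\mathfrak X_{n+1}\to\mathfrak X_n$ is an equivalence.

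Finite depth gives $E=\bigcup_nE_n$, so $\Span(C,E)=\colim_n\Span(C,E_n)$. Each exchange condition involves only one map of $E$. The space of objects of $\FUN^{\mathrm{st}}_{S,Q}(\Span(C,E),\DD)$ is therefore $\lim_n\mathfrak X_n\simeq\mathfrak X_0$.

Now let $\EE$ be any 2-category and let $A$ be $E_0$ or $E$. By Remark~\ref{rmk:adjoints}, a 2-functor $\EE\to\FUN^{\mathrm{st}}_{S,Q}(\Span(C,A),\DD)$ is the same as an object of $\FUN^{\mathrm{st}}_{S,Q}(\Span(C,A),\FUN(\EE,\DD))$. Applying the above to $\FUN(\EE,\DD)$, we obtain the theorem from the Yoneda lemma.
\end{proof}

\section{Constructing 6-functor formalisms}\label{sec:6ff}

In this section $C$ has finite products. We call a 3-functor formalism $(S,Q)$-compatible if its underlying functor is $(S,Q)$-compatible and the functors $s_\sharp$ and $q_*$ satisfy the projection formula.

\begin{theorem}\label{thm:monoidal}
Let $E_0$, $S$, $Q$ and $E$ be as in Theorem~\ref{thm:A}. Let $D$ be an $(S,Q)$-compatible 3-functor formalism on $(C,E_0)$ that is Thom stable over $E_0$. Then the space of extensions of $D$ to an $(S,Q)$-compatible 3-functor formalism on $(C,E)$ is contractible.
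\end{theorem}
\begin{proof}
We use the standard encoding of lax monoidal structures from \cite[\S A.5]{Mann}, see also \cite[\S2]{DK}. Let $C^\otimes=((C^\op)^\sqcup)^\op$; its objects are finite tuples of objects of $C$. For a class $A$ in $C$, let $A_-$ be the class in $C^\otimes$ of tuples of maps in $A$, lying over equivalences of $\Fin_*$. A 3-functor formalism on $(C,A)$ is then a functor $\widehat D\colon\Span(C^\otimes,A_-)\to\Cat$ whose restriction to $(C^\otimes)^\op$ satisfies the Segal condition.

A backward morphism is sent by $\widehat D$ to a product of functors of the form $(M_j)_j\mapsto\bigotimes_jg_j^*M_j$. Every tuple in $S_-$ is a composite of tuples with at most one non-invertible entry. For such tuples, the Beck--Chevalley conditions amount to base change and the projection formula for $s_\sharp$. The same holds for $Q_-$. The double Beck--Chevalley maps, the exchange maps and the Thom twists only involve morphisms over equivalences of $\Fin_*$, so they are computed entrywise. Thus $D$ is $(S,Q)$-compatible if and only if $\widehat D$ is $(S_-,Q_-)$-compatible, and likewise for Thom stability.

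Since tuples are finite, $S_-$ and $Q_-$ have finite depth over $(E_0)_-$, and these three classes generate $E_-$. We may thus apply Theorem~\ref{thm:A} to $C^\otimes$. Any extension of $\widehat D$ satisfies the Segal condition, because that condition only concerns backward morphisms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By (2) and the case $I=\iota$ of \cite[Theorem~5.17]{CLL}, $D_0$ extends uniquely to a lax symmetric monoidal 2-functor on $\SpanTwo(C,P)_{P,\iota}$. Its restriction $D^P$ to $\Span(C,P)$ is the standard formalism of the statement. By (1)--(3) and Lemma~\ref{lem:unfurl}, $D^P$ is $(S,P)$-compatible.

Let $z\in P$ be a section of $s\in S$. The projection formulas give
\[
s_\sharp z_*M\simeq s_\sharp(z_*1\otimes s^*M)\simeq s_\sharp z_*1\otimes M,
\]
so this Thom twist is an equivalence by (4). The Thom twists $p_*z_*$ of maps in $P$ are equivalent to identities. Moreover, $P$ has finite depth over itself.

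Theorem~\ref{thm:monoidal} with $E_0=P$ and $Q=\iota$ now gives the unique extension. The same theorem with $Q=P$ shows that this extension is even $(S,P)$-compatible. By the projection formulas, $\tau_s\simeq\omega_s\otimes-$. So the formula for $s_!$ follows from parts (1) and (3) of Lemma~\ref{lem:thom}. If $S$ is geometric and truncated, the additional claims follow from Example~\ref{ex:depth} and Lemma~\ref{lem:thom}(2).

Finally, suppose that $P$ is truncated. Apply Theorem~\ref{thm:monoidal} with $E_0=S=\iota$ and $Q=P$. It shows that the space of $(\iota,P)$-compatible extensions of $D_0$ to $(C,P)$ is contractible, and this space contains $D^P$. Hence the $(S,P)$-compatible extensions of $D_0$ to $(C,E)$ form the same space as those of $D^P$.
\end{proof}

\begin{remark}
Suppose that the categories $D_0(X)$ are presentable and that $f^*$, $\otimes$ and $p_*$ preserve colimits. Then all $e_!$ preserve colimits, so Theorem~\ref{thm:B} produces a 6-functor formalism. Passing to right adjoints gives Poincar\'e duality, $s^!\simeq\omega_s\otimes s^*$.

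Conversely, take any 6-functor formalism in which the maps of $S$ are cohomologically smooth. Then $s_\sharp=s_!(\omega_s\otimes-)$ satisfies base change, the projection formula and exchange \cite[\S4.5]{HM}, and $s_\sharp\sigma_!1\simeq\sigma^*\omega_s$ is invertible. So our conditions on $S$ are necessary for the maps of $S$ to become cohomologically smooth.
\end{remark}

In motivic situations, conditions (2) and (3) follow from localization by a well-known argument \cite[\S2.3]{CD}, which we recall.

\begin{corollary}\label{cor:localization}
Let $C$, $S$ and $P$ be as in Theorem~\ref{thm:B}, and let $D_0$ satisfy \textup{(1)}. Assume that the categories $D_0(X)$ are pointed, that pullbacks preserve zero objects, and that $0\otimes M\simeq0$ for all $M$. Assume further that every $i\in P$ has a complement $j\in S$ in the following sense: after any base change, $i^*$ has a fully faithful right adjoint whose essential image is the kernel of $j^*$. If \textup{(4)} holds, then so does the conclusion of Theorem~\ref{thm:B}.
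\end{corollary}
\begin{proof}
If $j^*M\simeq0$, then a map $M\to i_*N$ is invertible if and only if its adjunct $i^*M\to N$ is. The sources of the three maps
\[
g^*i_*N\to i'_*g'^*N,\qquad M\otimes i_*N\to i_*(i^*M\otimes N),\qquad s_\sharp i'_*N\to i_*s'_\sharp N
\]
vanish on the relevant complement; for the last map this uses (1). Up to equivalences, their adjuncts are induced by the counits $i^*i_*\to\id$ and $i'^*i'_*\to\id$, which are invertible. This proves (2) and (3).
\end{proof}

Theorem~\ref{thm:monoidal} also enlarges formalisms that have been constructed by other means.

\begin{example}
Let $C$ be the category of finite type quotient stacks $[U/G]$ over a field, with $G$ a smooth affine group. Let $E_0$ be the class of representable maps and $S$ the class of all smooth maps. Then $S=S_1$. Any map $[U/G]\to Y$ is a representable map to $Y\times BG$ followed by the projection, so $\langle E_0,S\rangle$ contains all maps. Hence every $(S,\iota)$-compatible and Thom stable formalism on the representable maps extends uniquely to a compatible formalism on all maps. This does not require presentability or descent.
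\end{example}

\section{Universality of span 2-categories}\label{sec:span2}

We now prove Theorem~\ref{thm:C}. Throughout, $C$ has finite products, $I$ and $P$ are geometric classes, and $E$ is a class containing both. We abbreviate
\[
\BB=\SpanTwo(C,E)_{P,I},\qquad\BB_I=\SpanTwo(C,I)_{\iota,I},\qquad\BB_P=\SpanTwo(C,P)_{P,\iota}.
\]
We need the following facts from \cite[\S4 and \S5]{CLL}, whose proofs use neither factorizations nor truncatedness. The underlying category of $\BB$ is $\Span(C,E)$, and its hom categories are
\[
U_a(b)\coloneqq\Hom_\BB(a,b)\simeq\Span(C_{/a}\times_CE_{/b};P,I).
\]
Composition is given by pullback, and the product of $C$ induces a symmetric monoidal structure. The functor $C^\op\to\BB$ is $(I,P)$-biadjointable. For $i\in I$, the adjunction $i_!\dashv i^*$ has as unit and counit the forward 2-morphisms given by $\Delta_i$ and $i$.

\subsection{A colimit formula}

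\begin{theorem}\label{thm:colimit}
The symmetric monoidal 2-category $\BB$ is the colimit in $\CAlg(\Cat_2)$ of the diagram
\[
\BB_I\longleftarrow\Span(C,I)\longrightarrow\Span(C,E)\longleftarrow\Span(C,P)\longrightarrow\BB_P.
\]
Moreover, let $D$ be a 3-functor formalism on $(C,E)$. Then the space of its extensions to a lax symmetric monoidal 2-functor $\BB\to\CAT$ is the product of the analogous spaces for $D|_{\Span(C,I)}$ and $\BB_I$, and for $D|_{\Span(C,P)}$ and $\BB_P$.
\end{theorem}

The proof uses Day convolution, as does the treatment of the truncated case in \cite{CKN}. For a symmetric monoidal 2-category $\XX$, put $\cP(\XX)=\FUN(\XX,\CAT)$. By \cite{Hinich}, this is a commutative algebra in $\Mod_{\Cat}(\mathrm{Pr}^L)$. Maps $\cP(\XX)\to\mathcal V$ of such algebras correspond to symmetric monoidal 2-functors $\XX^\op\to\mathcal V$, and commutative algebras in $\cP(\XX)$ are lax symmetric monoidal 2-functors $\XX\to\CAT$.

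Put $\cA=\cP(\Span(C,E))$, so that $U_a\in\cA$. Let $U^P_a$, $U^I_a$ and $h_a$ be the subfunctors of $U_a$ given by the backward morphisms, the forward morphisms and the equivalences. They are the functors $U_a$ for the pairs $(P,\iota)$, $(\iota,I)$ and $(\iota,\iota)$; in particular $h_a$ is corepresented by $a$. We drop the subscript when $a$ is terminal.

\begin{lemma}\label{lem:tensor}
The product of spans induces an equivalence $U^P_a\otimes U^I_{a'}\simeq U_{a\times a'}$ in $\cA$.
\end{lemma}
\begin{proof}
For a presheaf of spaces $\cX$ on $C$, let $\Ind\cX\in\cA$ be its left Kan extension along $C^\op\to\Span(C,E)$. The comma category over $b$ splits into components indexed by the maps $Z\to b$ in $E$, and the span $Z=Z\to b$ is terminal among the spans with this forward leg. Therefore
\begin{equation}\label{eq:Ind}
(\Ind\cX)(b)\simeq\colim_{(Z\to b)\in(E_{/b})^\simeq}\cX(Z).
\end{equation}
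The functor $\Ind$ sends products to Day convolution, since $C^\op\to\Span(C,E)$ is symmetric monoidal.

Let $\Grid_{k,l}(U_a)\in\cA$ assign to $b$ the space of functors $[k]\times[l]\to U_a(b)$ that are backward in the first variable and forward in the second. Such a functor is a grid of pullback squares in $C_{/a}\times_CE_{/b}$. It is determined by its terminal vertex $a\leftarrow Z\to b$, a chain of $k$ maps in $P$ ending at $Z$, and a chain of $l$ maps in $I$ ending at $Z$. Let $\cX^P_k$ and $\cX^I_l$ be the presheaves of such chains, and let $\underline a$ be the presheaf represented by $a$. The grids with $Z\to b$ invertible form a presheaf equivalent to $\cX^P_k\times\cX^I_l\times\underline a$. By \eqref{eq:Ind}, its inclusion induces an equivalence
\begin{equation}\label{eq:grid}
\Ind(\cX^P_k\times\cX^I_l\times\underline a)\simeq\Grid_{k,l}(U_a).
\end{equation}

The product of spans gives maps, natural in $[k]$ and $[l]$,
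\[
\Grid_{k,0}(U_a)\otimes\Grid_{0,l}(U_{a'})\longrightarrow\Grid_{k,l}(U_{a\times a'}).
\]
On the generating presheaves, such a map sends two chains ending at $Z$ to the grid of their fibre products over $Z$. So it is an equivalence by \eqref{eq:grid}.

Now multiply by $[k]\times[l]$ and take the coend over $k$ and $l$. The two factors on the left are the nerves of $U^P_a$ and $U^I_{a'}$, so the left side becomes $U_a^P\otimes U^I_{a'}$. For the right side we use the following theorem of Fisher \cite[\S1.1.1]{Fisher}, which for span categories goes back to Liu--Zheng \cite{LZ}. A category $\cK$ with a factorization system is the coend of $\Grid_{k,l}(\cK)\times[k]\times[l]$, where the grids lie in the left class in the first variable and in the right class in the second. Backward and forward morphisms form a factorization system on a span category \cite[Proposition~4.9]{HHLN}. So the right side becomes $U_{a\times a'}$.
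\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colimit}]
Let $k\colon\Span(C,E)\to\BB$ be the inclusion. The left Kan extension $k_!\colon\cA\to\cP(\BB)$ is symmetric monoidal. Its right adjoint $k^*$ is conservative and preserves colimits and tensors with categories, and $k^*1=U$.

Lemma~\ref{lem:tensor} for $I=\iota$ gives $U^P_a\simeq U^P\otimes h_a$. Applying the lemma twice more, we find that $U\otimes h_a\to U_a=k^*k_!h_a$ is an equivalence. The $h_a$ generate $\cA$ under colimits and tensors, so $U\otimes-\to k^*k_!$ is an equivalence of monads. By the Barr--Beck--Lurie theorem, the symmetric monoidal functor $\Mod_U(\cA)\to\cP(\BB)$ is an equivalence.

In the same way, $\cP(\BB_I)$ is the category of modules over $V^I=\Hom_{\BB_I}(*,-)$ in $\cP(\Span(C,I))$. Let $j\colon\Span(C,I)\to\Span(C,E)$ be the inclusion. By \eqref{eq:grid} for the classes $I$ and $E$, the nerves of $V^I$ and $U^I$ are in degree $l$ left Kan extended from the same presheaf $\cX^I_l$. Hence the algebra map $j_!V^I\to U^I$ is an equivalence. The same holds for $P$.

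Apply $\cP$ to the diagram in the statement. By \cite[\S4.8.4 and \S4.8.5]{HA} and Lemma~\ref{lem:tensor}, the colimit of the resulting diagram of algebras is
\[
\Mod_{U^I}(\cA)\otimes_\cA\Mod_{U^P}(\cA)\simeq\Mod_{U^I\otimes U^P}(\cA)\simeq\Mod_U(\cA)\simeq\cP(\BB).
\]
So $\BB$ has the universal property of the colimit with respect to all targets of the form $\cP(\DD)^\op$. Every symmetric monoidal 2-category $\DD$ is a full symmetric monoidal sub-2-category of $\cP(\DD)^\op$. All functors in the diagram, and all maps to $\BB$, are essentially surjective. The universal property therefore holds for $\DD$ as well.

For the second claim, note that $\CAlg(\Mod_U(\cA))\simeq\CAlg(\cA)_{U/}$. So the extensions of $D$ form the space of algebra maps $U\to D$. Since $U\simeq j_!V^I\otimes U^P$ is a coproduct of commutative algebras, this space is the product of the spaces of algebra maps $V^I\to D|_{\Span(C,I)}$ and $V^P\to D|_{\Span(C,P)}$. These are the spaces of extensions to $\BB_I$ and $\BB_P$.
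\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
We prove the monoidal statements first and then remove the monoidal structure.

\begin{lemma}\label{lem:Bcompatible}
The functor $\Span(C,E)\to\BB$ is $(I,\iota)$-compatible.
\end{lemma}
\begin{proof}
Only exchange needs to be checked. Let $i'\colon X'\to X$ be the base change of $i\in I$ along a map $e$ with source $X$. Both $i_!e'_!$ and $e_!i'_!$ are spans with apex $X'$. The exchange map is a whiskered unit followed by a whiskered counit. On apices it is the forward morphism $X'\to X'\times_XX'\to X'$ given by the diagonal and a projection, which is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Reversing 2-morphisms interchanges $I$ and $P$. For the first statement we may thus assume that $I$ is truncated; in the lax case the same reduction is achieved by passing to opposite categories.

\emph{Step 1: monoidal functors.} Let $\Phi(\XX)$ denote one of the following:
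\begin{enumerate}
\item[(a)] the space of symmetric monoidal 2-functors $\XX\to\DD$, for a fixed symmetric monoidal 2-category $\DD$;
\item[(b)] the space of lax symmetric monoidal 2-functors $\XX\to\CAT$.
\end{enumerate}
For a class $A$, abbreviate $\Phi(A)=\Phi(\Span(C,A))$. Let $\Phi^c(A)\subset\Phi(A)$ be the subspace of $(I,\iota)$-compatible functors. We claim that the restrictions
\begin{equation}\label{eq:two}
\Phi^c(E)\to\Phi^c(P)\qquad\text{and}\qquad\Phi^c(I)\to\Phi^c(\iota)
\end{equation}
are equivalences. Finite depth and Thom stability are automatic, by Example~\ref{ex:depth} and Lemma~\ref{lem:thom}(2). So in case (b) the claim is Theorem~\ref{thm:monoidal}.

In case (a), symmetric monoidal functors are natural transformations of $\Fin_*$-diagrams. Hence $\Phi(A)$ is the limit, over the twisted arrows $\langle n\rangle\to\langle m\rangle$, of the spaces of functors $\Span(C^n,A^n)\to\DD^m$. The subspace $\Phi^c(A)$ is the limit of the subspaces of $(I^n,\iota)$-compatible functors. The claim follows by applying Theorem~\ref{thm:A} to each term.

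The one-sided cases of \cite[Theorem~5.14 and Proposition~5.16]{CLL} show that $\Phi(\BB_I)\to\Phi^c(\iota)$ is an equivalence. By Lemma~\ref{lem:Bcompatible} it factors through $\Phi^c(I)$, so $\Phi(\BB_I)\simeq\Phi^c(I)$ by \eqref{eq:two}. By the same lemma, $\Phi(\BB)\to\Phi(E)$ lands in $\Phi^c(E)$; in case (b) the projection formula is seen by restricting to $\BB_I$. Theorem~\ref{thm:colimit} and \eqref{eq:two} now give
\begin{align*}
\Phi(\BB)&\simeq\Phi(\BB_I)\times_{\Phi^c(I)}\Phi^c(E)\times_{\Phi(P)}\Phi(\BB_P)\\
&\simeq\Phi^c(E)\times_{\Phi(P)}\Phi(\BB_P)\simeq\Phi^c(P)\times_{\Phi(P)}\Phi(\BB_P).
\end{align*}
By the cited results for $\BB_P$ and Lemma~\ref{lem:unfurl}, the last space is the subspace of $\Phi(\iota)$ consisting of the $(I,P)$-biadjointable functors, with both projection formulas in case (b). This proves the lax symmetric monoidal statement. In case (a), it shows that $C^\op\to\BB$ is initial among symmetric monoidal functors whose underlying functor is $(I,P)$-biadjointable.

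\emph{Step 2: removing the monoidal structure.} By \cite[Theorem~2.10 and Corollary~2.14]{CLL}, there is a universal biadjointable functor $C^\op\to\BB^u(C)$, functorial in $(C,I,P)$. We claim that $\BB^u$ preserves finite products. The empty product is clear.

For two triples, every relevant pullback square in $C\times C'$ is a pasting of three kinds of squares: pullback squares in $C$, pullback squares in $C'$, and products of a map in $C$ with a map in $C'$. The Beck--Chevalley and double Beck--Chevalley conditions are stable under pasting. For squares of the third kind, they say that the transformations $g^*$, $i_\sharp$ and $p_*$ coming from $C$ exist as biadjointable transformations of functors on $C'^\op$; this uses Remark~\ref{rmk:adjoints}. Hence a functor $(C\times C')^\op\to\DD$ is biadjointable if and only if it corresponds to a biadjointable functor
\[
C^\op\longrightarrow\FUN_{(I',P')\text{-}\mathrm{badj}}(C'^\op,\DD)\simeq\FUN(\BB^u(C'),\DD).
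\]
This gives $\BB^u(C\times C')\simeq\BB^u(C)\times\BB^u(C')$.

It follows that $C^\op\to\BB^u(C)$ is symmetric monoidal. The limit formula from Step 1 shows that it, too, is initial among symmetric monoidal functors whose underlying functor is biadjointable. Therefore $\BB\simeq\BB^u(C)$ under $C^\op$, which is the first statement of the theorem.
\end{proof}

\begin{thebibliography}{CHLL24}

\bibitem[AGH24]{AGH} F.~Abell\'an, A.~Gagna and R.~Haugseng, \emph{Straightening for lax transformations and adjunctions of $(\infty,2)$-categories}, arXiv:2404.03971.

\bibitem[Ayo07]{Ayoub} J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique I}, Ast\'erisque \textbf{314} (2007).

\bibitem[BM24]{BenMoshe} S.~Ben-Moshe, \emph{Categorical ambidexterity}, arXiv:2411.17281.

\bibitem[CKN26]{CKN} S.~Carmeli, G.~Kapon and N.~Nissan, \emph{Six functor formalisms via internal higher algebra}, arXiv:2609.37520.

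\bibitem[CD19]{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[CHLL24]{CHLL} B.~Cnossen, R.~Haugseng, T.~Lenz and S.~Linskens, \emph{Homotopical commutative rings and bispans}, arXiv:2403.06911.

\bibitem[CLL24]{CLLsemi} B.~Cnossen, T.~Lenz and S.~Linskens, \emph{Parametrized (higher) semiadditivity and the universality of spans}, arXiv:2403.07676.

\bibitem[CLL25]{CLL} B.~Cnossen, T.~Lenz and S.~Linskens, \emph{Universality of span 2-categories and the construction of 6-functor formalisms}, arXiv:2505.19192.

\bibitem[DK24]{DK} A.~Dauser and J.~Kuijper, \emph{Uniqueness of six-functor formalisms}, arXiv:2412.15780.

\bibitem[Del73]{SGA4} P.~Deligne, \emph{Cohomologie \`a supports propres}, SGA 4, Expos\'e XVII, Lecture Notes in Math.\ \textbf{305}, Springer, 1973.

\bibitem[Fis26]{Fisher} W.~Fisher, \emph{Exchange theorems and coherent duality in six functors}, arXiv:2607.12123.

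\bibitem[GR17]{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic geometry I}, Amer.\ Math.\ Soc., 2017.

\bibitem[GHN17]{GHN} D.~Gepner, R.~Haugseng and T.~Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc.\ Math.\ \textbf{22} (2017).

\bibitem[Har20]{Harpaz} Y.~Harpaz, \emph{Ambidexterity and the universality of finite spans}, Proc.\ London Math.\ Soc.\ \textbf{121} (2020), 1121--1170.

\bibitem[Hau18]{HaugsengSpans} R.~Haugseng, \emph{Iterated spans and classical topological field theories}, Math.\ Z.\ \textbf{289} (2018).

\bibitem[Hau21]{HaugsengLax} R.~Haugseng, \emph{On lax transformations, adjunctions, and monads in $(\infty,2)$-categories}, Higher Structures \textbf{5} (2021).

\bibitem[HHLN23]{HHLN} R.~Haugseng, F.~Hebestreit, S.~Linskens and J.~Nuiten, \emph{Two-variable fibrations, factorisation systems and $\infty$-categories of spans}, Forum Math.\ Sigma \textbf{11} (2023).

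\bibitem[HM24]{HM} C.~Heyer and L.~Mann, \emph{6-functor formalisms and smooth representations}, arXiv:2410.13038.

\bibitem[Hin23]{Hinich} V.~Hinich, \emph{Colimits in enriched $\infty$-categories and Day convolution}, Theory Appl.\ Categ.\ \textbf{39} (2023).

\bibitem[HL13]{HL} M.~Hopkins and J.~Lurie, \emph{Ambidexterity in $K(n)$-local stable homotopy theory}, preprint, 2013.

\bibitem[LZ12]{LZ} Y.~Liu and W.~Zheng, \emph{Gluing restricted nerves of $\infty$-categories}, arXiv:1211.5294, and \emph{Enhanced six operations and base change theorem for higher Artin stacks}, arXiv:1211.5948.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mac22]{Macpherson} A.~Macpherson, \emph{A bivariant Yoneda lemma and $(\infty,2)$-categories of correspondences}, Algebr.\ Geom.\ Topol.\ \textbf{22} (2022).

\bibitem[Mag25]{Magen} R.~Magen, \emph{Geometric criteria for 6-functor formalisms in the setting of pullback formalisms}, arXiv:2511.09371.

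\bibitem[Man22]{Mann} L.~Mann, \emph{A $p$-adic 6-functor formalism in rigid-analytic geometry}, arXiv:2206.02022.

\bibitem[Mar21]{Martini} L.~Martini, \emph{Yoneda's lemma for internal higher categories}, arXiv:2103.17141.

\bibitem[Nay05]{Nayak} S.~Nayak, \emph{Pasting pseudofunctors}, in: Variance and duality for Cousin complexes on formal schemes, Contemp.\ Math.\ \textbf{375}, Amer.\ Math.\ Soc., 2005.

\bibitem[Sch25]{Scholze} P.~Scholze, \emph{Six-functor formalisms}, arXiv:2510.26269.

\bibitem[Sch26]{Gestalten} P.~Scholze, \emph{Geometry and higher category theory}, lecture notes on joint work with G.~Stefanich, 2025/26.

\bibitem[Ste20]{Stefanich} G.~Stefanich, \emph{Higher sheaf theory I: correspondences}, arXiv:2011.03027.

\end{thebibliography}
\end{document}
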